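\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\begin{frontmatter}

\title{Closing Flexible Surfaces: Every Embedded Flexible Disc Is Part of an Embedded Flexible Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polyhedral surface is flexible if it can change its shape while its faces move rigidly. Flexible surfaces with boundary, such as Kokotsakis polyhedra, quadrilateral nets, and rigid origami, are plentiful. Closed ones without self-intersections, called \emph{flexors}, are exceptional and obey strong conservation laws. We prove that, nevertheless, every connected orientable embedded polyhedral surface $D$ with boundary is part of a closed embedded polyhedral surface to which all sufficiently small flexions of $D$ extend. Nothing is assumed about the faces, the vertex degrees, or the number of degrees of freedom. The closed surface can be taken in any neighborhood of $D$. It is a sphere if $D$ is a disc, and in general its genus is the first Betti number of $D$. We show that this genus is optimal for every topological type. The same methods give flexors that cannot be assembled from Bricard octahedra, or from any flexible spheres.
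\end{abstract}

\begin{keyword}
Bricard octahedron \sep flexible net \sep flexible polyhedron \sep Kokotsakis polyhedron \sep rigid origami
\end{keyword}
\end{frontmatter}

\section{Introduction and Prior Work}\label{sec:intro}

Surfaces made of rigid panels and hinges are used in deployable roofs, folding solar arrays, and metamaterials. One often wants such a mechanism to bound a solid, so that it has thickness and no gaps. The usual thickening methods \cite{CPY,KD} replace the faces by separate hinged blocks. Asking instead for a single closed polyhedral surface leads to a question that connects two branches of the theory of flexible polyhedra.

The first branch studies surfaces with boundary. It began with Sauer and Graf \cite{SG} and Kokotsakis \cite{Kok}. A \emph{Kokotsakis polyhedron} consists of a base face and the ring of faces around it, with four faces at each vertex of the base. Izmestiev \cite{Izm} classified the flexible ones with a quadrangular base and asked which of his classes have real members without self-intersections. Nurmatov, Skopenkov, Rist, Klein, and Michels \cite{QS} found such members of the equimodular elliptic type, the quasi-symmetric nets. Their construction has since been extended to nets of any size \cite{GQS}; see \cite{INSS} for the passage from $3\times3$ nets to larger ones.

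The second branch studies closed surfaces. Convex ones are rigid by Cauchy's theorem, and Bricard's flexible octahedra \cite{Bri} intersect themselves. Connelly \cite{Con} built the first \emph{flexor}, that is, a closed embedded flexible surface. He moved the faces of an octahedron out of each other's way and removed the remaining crossings by \emph{crinkles}, which are pieces of further octahedra. Steffen's flexor and the flexor with eight vertices \cite{GGLS8} are also assembled from Bricard octahedra. Alexandrov \cite{Ale} found a self-intersecting flexible torus, and Shtogrin \cite{Sht} found flexors of every genus that cannot be cut along rigid curves into pieces of smaller genus; see the survey \cite{Gai}. Flexible tori made of quadrilaterals are studied in \cite{Naw,MSN}.

Closed flexible surfaces satisfy conditions that have no counterpart for surfaces with boundary. Their volume is constant \cite{Sab,CSW}, so is their Dehn invariant \cite{GI}, and they contain cycles of edges whose signed lengths add up to zero \cite{GGLS}. The polygons that bound a surface with given faces are restricted as well \cite{GP}. Which flexible surfaces with boundary, then, occur as parts of flexors? To our knowledge, this was not known even for the star of a single vertex. Gluing two copies of a surface along the boundary gives a closed flexible surface, but its two halves coincide, and separating them generically makes it rigid.

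We show that all orientable embedded surfaces occur. The contributions of this paper are:
\begin{itemize}
\item a construction that closes any such surface without self-intersections and keeps all of its small flexions;
\item a proof that the genus given by this construction is optimal;
\item flexors whose flexions cannot be assembled from flexions of spheres.
\end{itemize}

Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:ex} contains examples, including the application to Kokotsakis polyhedra. Section~\ref{sec:disc} describes limitations and open problems, and Section~\ref{sec:concl} concludes.

\section{Notation and Main Results}\label{sec:main}

Informally, we start with two coinciding copies of the surface, the front and the back, and rebuild the back. A face is easy to move away, because it can be replaced by any rigid piece with the same boundary. An edge can be replaced by a narrow band of triangles that follows a prescribed path and still acts as the same hinge. The main difficulty is a vertex, which may have many degrees of freedom. We replace its star by a different disc that admits all the same motions of the boundary.

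A \emph{polyhedral surface} is a compact connected surface divided into finitely many faces, together with a piecewise linear (PL) map to $\R^3$ that takes each face homeomorphically onto a planar polygon. It is \emph{embedded} if the map is injective. A \emph{placement} assigns an orientation-preserving isometry to each face so that these isometries agree at common points of the faces. The \emph{initial} placement consists of identity maps. A \emph{flexion} is a continuous path of placements that starts at the initial one and is not a motion of the surface as a whole. For a surface $D$ of genus $g$ with $b\ge1$ boundary components, $b_1(D)=2g+b-1$ is its first Betti number.

\begin{theorem}\label{th:close}
Let $D$ be an embedded orientable polyhedral surface with nonempty boundary, and let $U$ be an open neighborhood of $D$. There is a closed embedded polyhedral surface $P$ of genus $b_1(D)$, with $D\subset P\subset U$, such that every placement of $D$ close enough to the initial one extends to an embedded placement of $P$. The extension depends continuously on the placement and takes the initial placement to the initial one.
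\end{theorem}

Orientability is necessary, since closed embedded surfaces are orientable.

\begin{corollary}\label{cor}
Every embedded flexible disc, in particular every flexible Kokotsakis polyhedron or $m\times n$ net without self-intersections, is part of a flexor homeomorphic to the sphere. An initial part of each flexion of the disc extends to this flexor.
\end{corollary}

\begin{theorem}\label{th:sharp}
For every topological type of $D$ in Theorem~\ref{th:close}, there are an embedded surface $D$ of that type and a flexion of $D$ with the following property. If an initial part of this flexion extends to a closed orientable polyhedral surface containing $D$, possibly with self-intersections, then that surface has genus at least $b_1(D)$.
\end{theorem}

Next we say what it means to assemble one flexible surface from others.

\begin{definition}\label{def:sum}
Consider triangulated closed oriented surfaces whose vertices move continuously, over a common interval of time, with constant edge lengths. Self-intersections, degenerate triangles, and rigid motions are allowed. One such surface is the \emph{sum} of several others if the formal sums of their oriented moving triangles agree, where two copies of a moving triangle with opposite orientations cancel.
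\end{definition}

The flexors of Connelly and Steffen and that of \cite{GGLS8} are sums of Bricard octahedra and rigid tetrahedra.

\begin{theorem}\label{th:sum}
For every $g\ge1$, there is a flexor of genus $g$ with a flexion such that, whenever it is written as a sum over some interval of time, the genera of the summands add up to at least $g$. In particular, it is not a sum of spheres.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Theorem~\ref{th:close} rests on the kinematic Lemmas~\ref{l:susp}--\ref{l:vertex} and the topological Lemmas~\ref{l:band}--\ref{l:straight}. Theorems~\ref{th:sharp} and~\ref{th:sum} use an invariant constructed in Lemmas~\ref{l:pole} and~\ref{l:cocycle}.

\subsection{Frames}

Fix a topological space of parameters $t$ with a base point $0$. It will be the space of placements of $D$, or an interval. All statements refer to $t$ close to $0$.

A \emph{moving point} is a continuous function $x(t)\in\R^3$, and its \emph{position} is $x(0)$. Conditions such as non-coplanarity refer to positions. A \emph{motion} is a continuous family $g(t)$ of isometries with $g(0)=\mathrm{id}$. It \emph{carries} $x$ if $x(t)=g(t)x(0)$. Three non-collinear moving points with constant mutual distances are carried by a motion. We also use \emph{trilateration}: if $x,y,z$ are moving points and a point $w$ is such that $x,y,z,w$ are not coplanar, then $w$ is the position of a moving point at constant distances from $x,y,z$. This follows from the implicit function theorem.

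\begin{definition}
A \emph{frame} is a finite graph in a compact surface $\Sigma$, with a moving point assigned to each vertex and a motion assigned to each \emph{plate}, that is, to each component of the complement of the graph. The motion of a plate must carry all vertices on its boundary, and the two ends of an edge must have different positions. The graph meets $\partial\Sigma$ only in vertices, called \emph{anchors}.
\end{definition}

The motions of the plates adjacent to an edge $uv$ agree on the line $uv$. Hence an edge can be \emph{subdivided} at any point of the segment $uv$.

The \emph{suspension} with poles $a,b$ over a path $u=p_0,\dots,p_n=v$ is the disc formed by the triangles $ap_{i-1}p_i$ and $bp_{i-1}p_i$. Its boundary is $uavb$. We can insert it in place of a thin lens around an edge $uv$, letting $a$ and $b$ be carried by the two adjacent plates. The result is a frame if the triangles are nondegenerate and have constant side lengths. We need two such suspensions. Both come from Bricard's plane-symmetric construction \cite{Bri}; see also \cite{Con,Con2}.

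\begin{lemma}\label{l:susp}
Let $uv$ be an edge, and let $a,b,u,v$ be non-coplanar. Let $\mu$ be a plane missing $u$ and $v$, and denote reflection in $\mu$ by a bar. The edge can be replaced by the suspension with poles $a,b$ over either of the following paths.
\begin{itemize}
\item A \emph{finger}: $u,q,\bar u,\bar v,r,v$. Here $\mu$ is the bisector plane of $ab$, the points $q,r$ lie in $\mu$, and neither $a,b,u,q$ nor $a,b,v,r$ are coplanar.
\item A \emph{crinkle}: $u,\bar v,\bar u,v$. Here $\mu$ contains $a,b$, and $a,b,u,\bar v$ are not coplanar.
\end{itemize}
\end{lemma}

\begin{proof}
For the finger, let $\mu(t)$ be the bisector plane of $a(t)b(t)$, and define $\bar u(t),\bar v(t)$ by reflection. Move $q$ by trilateration from $a,b,u$, and $r$ by trilateration from $a,b,v$. Both stay in $\mu(t)$.

For the crinkle, move $\bar v$ by trilateration from $a,b,u$. Let $\mu(t)$ be the bisector plane of $v(t)\bar v(t)$, which contains $a(t)$ and $b(t)$, and define $\bar u(t)$ by reflection.

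In both cases, each remaining edge is the mirror image of a segment of constant length. The assumptions make all triangles nondegenerate.
\end{proof}

The next lemma is the key to removing vertices. Fix a moving point $o$, and write $p*q=q*p$ for the mirror image of $o$ in the bisector plane of $pq$. Then $o,p,p*q,q$ is an antiparallelogram. Three such antiparallelograms extend to a combinatorial cube. This is a known fact, the braid relation for Adler's recutting of polygons \cite{Adl}, and we include a proof in the form we need.

\begin{lemma}\label{l:cube}
Let $p,q,r$ be moving points at constant and pairwise different distances from $o$, with $o,p,q,r$ non-coplanar. There is a moving point $w$ such that each of the quadrilaterals
\begin{equation}\label{eq:quads}
(p,\,p*q,\,w,\,p*r),\qquad (q,\,q*r,\,w,\,q*p),\qquad (r,\,r*p,\,w,\,r*q)
\end{equation}
has constant side lengths and a plane of symmetry that exchanges its opposite vertices. Each point of this plane outside the plane of the quadrilateral is the position of a moving point at constant distances from all four vertices.
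\end{lemma}

\begin{proof}
For each $t$, take cylindrical coordinates about the axis of the circle through $p,q,r$. The point $o$ is off the axis; give it the polar angle $0$. Let $\alpha,\beta,\gamma$ be the polar angles of $p,q,r$. The bisector plane of $pq$ contains the axis, and reflection in it acts on polar angles by $\varphi\mapsto\alpha+\beta-\varphi$. Thus $p*q$ is $o$ rotated about the axis through $\alpha+\beta$, and similarly for the other pairs.

Let $w$ be the point of the circle $pqr$ with polar angle $\alpha+\beta+\gamma$. Comparing differences of polar angles gives
\[
|p-p*q|=|q-o|,\qquad |w-p*q|=|r-o|,
\]
and the same holds after any permutation of $p,q,r$. The reflection $\varphi\mapsto2\alpha+\beta+\gamma-\varphi$ exchanges $p$ with $w$, and $p*q$ with $p*r$.

We have $w\ne p$, since $|q-o|\neq|r-o|$. The point $p*q$ is off the plane $pqr$, hence off the line $pw$. Move the given point of the symmetry plane by trilateration from $p,w,p*q$. It stays in the bisector plane of $pw$, so its distance from $p*r$ is constant too.
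\end{proof}

\begin{lemma}\label{l:vertex}
Let $o$ be a vertex of degree at least two that is not an anchor. Let $\Pi$ be a finite union of planes, none of which contains an edge at $o$. A small disc around $o$ can be replaced by a triangulated disc so that the result is a frame without the vertex $o$. The new vertices have distinct positions, outside $\Pi$ and arbitrarily close to $o$.
\end{lemma}

\begin{proof}
Surround $o$ by a polygon $p_1\dots p_n$ whose vertices are alternately subdivision points of the edges at $o$ and generic points carried by the plates between these edges. Let $z$ be one more generic point carried by one of these plates. Take all these points close to $o$. Their distances from $o$ are constant, and so are the lengths $|p_i-p_{i+1}|$.

Apply Lemma~\ref{l:cube} to each triple $z,p_i,p_{i+1}$. The quadrilaterals \eqref{eq:quads} tile the hexagon
\[
z,\quad z*p_i,\quad p_i,\quad p_i*p_{i+1},\quad p_{i+1},\quad z*p_{i+1}.
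\]
Attach to it the triangle $p_i,\,p_i*p_{i+1},\,p_{i+1}$, which is congruent to $p_{i+1}op_i$. The $n$ hexagons and $n$ triangles form a disc bounded by $p_1\dots p_n$. Fill each quadrilateral with four triangles that meet at an apex given by Lemma~\ref{l:cube}. All triangles are nondegenerate and have constant side lengths.

It remains to check the general position. The point $q$ is recovered from $o,p,p*q$ by a reflection, and $r$ is recovered from $o,p,q,w$ by two reflections. So each vertex of the quadrilaterals depends injectively on each of the points $z,p_i$ from which it is built. Different vertices are built from different sets of these points, so a generic choice makes them distinct. The subdivision points can be taken off $\Pi$ by assumption. Every other vertex is built from at least one point that is free in $\R^3$, so it ranges over an open set and generically avoids $\Pi$. For the same reason, the symmetry planes are not contained in $\Pi$, and we choose the apexes generically in them.
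\end{proof}

\subsection{Drawings}

We treat two settings together. In the first, $D$ and $U$ are as in Theorem~\ref{th:close}, the surface $\Sigma$ is a second copy of $D$ glued to $D$ along the boundary, and $S\subset D$ is a one-dimensional polyhedron containing the anchors. In the second, $\Sigma$ is closed and orientable, $D=S=\varnothing$, and $U=\R^3$.

Let $\Pi$ be the union of the planes of the faces of $D$. A frame is in \emph{general position} if its vertices have distinct positions, only anchors lie in $\Pi$, and no edge joins two anchors.

\begin{definition}
A \emph{drawing} of a frame is a PL embedding $f\colon D\cup\Sigma\to U$ that sends each vertex to its position and is the identity on a neighborhood of $S$ in $D$. An edge is \emph{straight} if its image is a segment, and \emph{bent} otherwise.
\end{definition}

By an \emph{isotopy} we mean a PL ambient isotopy with compact support in $U$. We use the standard facts that small perturbations of a PL embedding, moves of an arc across a triangle, and shrinkings of a surface along itself are realized by isotopies supported nearby \cite{RS}.

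In particular, a drawing survives a small change of the parameters in Lemma~\ref{l:susp}, with the same number of bends on each edge. Under such changes, each new vertex of a suspension ranges over an open set. We therefore assume throughout that new vertices avoid $\Pi$, and that each edge of a new suspension spans a line different from the lines through the ends of all other edges present at that moment.

\begin{lemma}\label{l:band}
Let $\gamma$ be a drawn edge with ends $u,v$. Let $\Gamma$ be the union of the other drawn edges and a thin closed neighborhood of $S$ in $D$. Let $B\subset U$ be a PL disc with $u,v\in\partial B$ and $B\cap\Gamma\subset\{u,v\}$. Suppose that an isotopy fixing $\Gamma$ takes an arc of $\partial B$ from $u$ to $v$ onto $\gamma$. Then an isotopy fixing $\Gamma$ takes a thin lens around $\gamma$ in the drawn surface onto $B$, with either matching of the two boundary arcs.
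\end{lemma}

\begin{proof}
Shrink $B$ along itself to a thin ribbon along the given arc, tapering at $u$ and $v$, and move the arc onto $\gamma$. The ribbon and the lens now lie in a thin spindle around $\gamma$, which meets $\Gamma$ only at its tips. They differ by a twist about $\gamma$. No direction is prescribed at the tips, so the twist is removed by turning the cross-sections of the spindle. A further half-turn exchanges the two boundary arcs.
\end{proof}

Thus, to draw a suspension in place of an edge, it suffices to put its edges on a suitable disc $B$. The plates make room for it.

\begin{lemma}\label{l:finger}
Let an edge $xy$ be drawn as the polygonal line $x,o,y$, with $x,o,y$ non-collinear. Let $\mu$ be a plane through $o$ that has $x,y$ strictly on one side and is not perpendicular to the plane $xoy$. Suppose that the reflected triangle $o\bar x\bar y$ lies in $U$ and meets the union of $S$ and the drawn graph only at $o$. Then a finger, subdivisions, and crinkles replace the edge by straight edges, leaving the other edges unchanged. The new edges lie arbitrarily close to the union of the old edge and the reflected triangle.

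The same holds if the edge is drawn as $x,o,m',m_2,\dots,m_k,y$ with $m'$ inside the segment $oy$, except that three of the new edges have $k-1$ bends. These three lie arbitrarily close to the line $m',m_2,\dots,m_k,y$.
\end{lemma}

\begin{proof}
Choose mirror-symmetric poles $a,b$ close to $o$ on the normal to $\mu$ at $o$, with $a$ on the side of $x$ and $y$. The points $x$ and $y$ lie in half-planes $H_x$ and $H_y$ bounded by the line $ab$, which form an angle strictly between $0$ and $\pi$. For the moment, choose $q\in\mu$ inside the triangle $axb$ and $r\in\mu$ inside the triangle $ayb$. Consider the suspension over $x,q,\bar x,\bar y,r,y$.

All its edges except $\bar x\bar y$ lie in $H_x\cup H_y$. Apart from common ends, they meet in six transversal double points, all close to $o$. Those in $H_x$ are
\[
bx\cap a\bar x,\qquad qx\cap a\bar x,\qquad q\bar x\cap bx,
\]
and those in $H_y$ are analogous.

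Measure polar angles about $ab$ from $H_x$ towards $H_y$. Rotate $q,\bar x,\bar y,r$ through the small angles $\varepsilon,2\varepsilon,-2\varepsilon,-\varepsilon$. Now the polar angle increases strictly along the path. Each half-plane bounded by $ab$ then meets the path at most once, so the suspension is an embedded disc. By a small isotopy, return its vertices and edges to their places, except for a small detour of one edge at each double point. Call the resulting disc $B$.

The disc $B$ is close to the union of the old edge and the reflected triangle. Near $x$ and $y$, it lies in narrow cones around the old edge. Its boundary arc $x,a,y$ is a small perturbation of that edge. Hence Lemma~\ref{l:band} applies.

Next we remove the detours. At a double point, let $e$ be the edge that makes the detour and $L$ the other edge. Take the plane through $e$ perpendicular to the plane of $e$ and $L$. In it, choose Cartesian coordinates with a very small unit of length, so that the double point is $(1,3)$, the edge $e$ contains
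\[
u=(-1,1),\qquad v=(2,4),
\]
and the origin $O$ is on the side of the detour. Subdivide $e$ at $u$ and $v$. Insert the crinkle with $\bar u=(1,1)$ and $\bar v=(-2,4)$, whose poles lie slightly above and below $O$.

The planar path $u,\bar v,\bar u,v$ is simple, so this suspension is an embedded disc. It meets the line of $e$ only at $u$, $v$, and $(0,2)$. The point $(1,3)$ lies outside the triangles $Ou\bar v$, $O\bar v\bar u$, and $O\bar uv$, so the disc misses $L$ if the poles are close to $O$. Its boundary arcs pass $L$ on the same side as the detour. Lemma~\ref{l:band} applies again, and all new edges are straight.

So far $q$ and $r$ violate the non-coplanarity required in Lemma~\ref{l:susp}. Move them slightly within $\mu$ out of $H_x$ and $H_y$, and move the crinkles along with their edges. This gives a frame and preserves the drawing.

For the second statement, make the finger so small that its double points are much closer to $o$ than $m'$ is. Near $m'$, the triangles $ary$ and $bry$ form a narrow flat strip. Cut the strip by a line through $m'$, and subdivide $ay,ry,by$ at the cut. Replace the part beyond the cut by the ribbon obtained by translating the cut along $m',m_2,\dots,m_k$ and then coning it to $y$. For a generic $\mu$ and a generic cut, the cut is not parallel to the plane of any of the bends $m',m_2,\dots,m_k$. Hence the narrow strip together with the ribbon is embedded, and it remains so under the small perturbations above. Draw the outer parts of the three edges along the ribbon. Each has the $k-1$ bends near $m_2,\dots,m_k$. The rest of the proof is unchanged.
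\end{proof}

\begin{lemma}\label{l:straight}
Suppose that a frame in general position has a drawing in which the diameter of each edge is smaller than its distance from $\R^3\setminus U$. Then subdivisions, fingers, and crinkles turn it into a frame in general position that has a drawing with all edges straight.
\end{lemma}

\begin{proof}
First bend every edge slightly. By our genericity convention, no straight edge created later overlaps the segment that joins the ends of a bent edge. It suffices to replace one edge with $k\ge1$ bends by edges with at most $k-1$ bends, so that the bent ones still satisfy the bound on the diameter.

Let the edge be drawn as $u,m,m_2,\dots,m_k,v$, and let $\Gamma$ be the union of $S$ and the drawn graph. Perturb all bends to be generic. Then the triangle $umv$ meets $\Gamma$ in the side $um$, in the side $mv$ if $k=1$, and in finitely many other points. Also, the plane through $m$ perpendicular to $uv$ contains no segment of $\Gamma$. Let $\ell$ be the line through $m$ parallel to $uv$, and let $H$ be the half-plane bounded by $\ell$ that contains $uv$. Let $W$ be the convex dihedral angle with edge $\ell$ spanned by $H$ and $m_2$; for $k=1$, put $W=H$. Near $m$, the set $\Gamma$ lies in $W$.

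For a point $y$ of the segment $uv$, rotate the segment $my$ about $\ell$. It sweeps a cone or a disc. Each segment of $\Gamma$ meets this surface in finitely many points or along a generator. So all but finitely many positions of $my$ meet $\Gamma$ only at $m$. For a position outside $W$, this property persists under small changes of $y$ and of the angle of rotation.

By compactness, there are consecutive points $u=u_0,u_1,\dots,u_N=v$ on $uv$ such that each triangle $mu_{i-1}u_i$ can be rotated about $\ell$ into a half-plane $H_i$ outside $W$, where it meets $\Gamma$ only at $m$. After a perturbation, the $H_i$ are distinct and not opposite to $H$. We may also assume that, for $0<i<N$, the point $u_i$ avoids $\Pi$ and the segment $mu_i$ meets $\Gamma$ only at $m$.

Choose points $o_1,\dots,o_N$ on $\ell$, very close to $m$ and ordered in the direction from $u$ to $v$. Choose $m'$ on the segment $o_Nv$, much closer still to $o_N$. Redraw the edge as
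\[
u,\ o_1,\ u_1,\ o_2,\ \dots,\ u_{N-1},\ o_N,\ m',\ m_2,\ \dots,\ m_k,\ v,
\]
omitting $m'$ if $k=1$. This is done by a small perturbation and by moves across thin triangles, namely $uo_1o_N$, $o_Nm'm_2$, and $o_iu_io_{i+1}$. Subdivide the edge at the points $u_i$.

For the $i$-th piece, take the plane through $\ell$ whose reflection exchanges $H$ and $H_i$. The reflected triangle $o_i\bar u_{i-1}\bar u_i$ lies in $H_i$. It meets $S$ and the redrawn graph only at $o_i$, and these triangles are pairwise disjoint. They lie in $U$ by the bound on the diameter. Apply Lemma~\ref{l:finger} to each piece. All new edges are straight, except possibly three with $k-1$ bends. These three are arbitrarily close to the original edge, so they satisfy the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:close}]
Near each of its points, $D$ is a cone with apex at that point. By compactness, there is $\delta_0>0$ such that every point outside the edges of $D$ is an end of a segment of length $\delta_0$ that otherwise misses $D$. Indeed, move away from the apex of such a cone, and tilt the direction slightly if the point lies in a face.

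Triangulate the faces of $D$ with mesh $\delta$ much smaller than both $\delta_0$ and the distance from $D$ to $\R^3\setminus U$. Since $\partial D\ne\varnothing$, the triangles can be collapsed one at a time from free edges. In reverse order, this gives
\[
S=D_0\subset D_1\subset\dots\subset D_s=D,\qquad D_j=D_{j-1}\cup\Delta_j .
\]
Here $S$ is a graph containing all vertices, and the triangle $\Delta_j$ meets $D_{j-1}$ in exactly two of its edges.

\emph{Step 1: a frame in general position.} Let $t$ range over the placements of $D$. The interior edges of the triangulation of the second copy $\Sigma$ form a frame, in which each plate has the motion of the corresponding face of $D$. Replace each edge by a generic finger of size $O(\delta)$. Then remove all the original interior vertices by Lemma~\ref{l:vertex}. The resulting frame is in general position.

\emph{Step 2: straight edges.} Since $D$ is two-sided, we can embed $D\cup\Sigma$ by pushing the interior of $\Sigma$ slightly to one side of $D$. Each vertex of the frame is then within $O(\delta)$ of its position. Move the vertices to their positions by an isotopy supported near short disjoint arcs that miss $S$. This isotopy may also move $D$, but not near $S$. We obtain a drawing whose edges have diameter $O(\delta)$ and lie within $O(\delta)$ of $D$. Lemma~\ref{l:straight} makes all edges straight.

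\emph{Step 3: moving the edges off $D$.} The graph meets $D_0$ only at anchors. Suppose that the same holds for $D_{j-1}$. By general position, the graph meets the plane of $\Delta_j$ transversally, in finitely many points. Let $c\in\Delta_j$ be one of them, other than an anchor.

In this plane, draw a segment from $c$ across the free edge of $\Delta_j$ to a point $o$ just beyond it. Choose it to miss $D_{j-1}$, to meet the graph only at $c$, and to end off the edges of $D$. By the choice of $\delta_0$, there is a segment of length $|o-c|$ starting at $o$ that misses $D_j$. Perturb it to be generic, so that it also misses the graph. Let $\mu$ be the plane through $o$ that reflects $oc$ onto it.

Subdivide the edge through $c$ at points $x,y$ very close to $c$, one on each side. Redraw the piece $xy$ as $x,o,y$. This line and the reflected triangle $o\bar x\bar y$ miss $D_j$. Lemma~\ref{l:finger} replaces the piece by straight edges that miss $D_j$. Repeat this for all such points $c$, and then for all $j$. Now the graph meets $D$ only at anchors.

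\emph{Step 4: restoring the front.} The current drawing $f$ is the identity on a neighborhood $N$ of $S$ in $D$. The collapses shrink $D$ along itself into $N$, keeping a neighborhood of $S$ fixed. Both $D$ and $f(D)$ meet the graph only at anchors. Hence this shrinking of $D$, and its image under $f$, are realized by isotopies that fix the graph. The two shrinkings end at the same embedding. Apply to $f$ the second isotopy and then the inverse of the first. We get a drawing with straight edges that is the identity on $D$.

Let $P$ be its image. It lies in $U$ and is homeomorphic to the double of $D$, so its genus is $b_1(D)$. Triangulate the drawn plates, and move each triangle by the motion of its plate. These motions agree at the vertices and along the straight edges. They also agree with the motions of the faces of $D$ along $\partial D$, because we never changed the motion of a plate adjacent to the boundary. This gives a placement of $P$ that depends continuously on $t$. It is embedded for $t$ near $0$, since embeddedness of a finite simplicial complex is an open condition.
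\end{proof}

\subsection{An invariant of moving polygons}

Let $Z$ be a finite set of points moving continuously over an interval. Let $K(Z)$ be the simplicial complex whose simplices are the subsets of $Z$ with constant mutual distances. We construct classes in $H^1(K(Z);\mathbb Z)$ by following the motion to infinity in the complex domain. Valuations were used in this way in \cite{CSW}, and our cocycles are close to the edge colorings of \cite{GLS,GGLS}.

\begin{lemma}\label{l:pole}
Let $F$ be a complex polynomial in the coordinates of the points of $Z$ that is not constant during the motion. Then $Z$ can be placed in $\C((s))^3$ so that $F$ has a pole at $s=0$ and all polynomial identities that hold during the motion remain valid.
\end{lemma}

\begin{proof}
The function $F$ takes infinitely many values on the complex Zariski closure of the motion. Hence it is non-constant on some irreducible curve in this closure. It has a pole on the smooth projective model of the curve. Expand the coordinates in a local parameter at that pole.
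\end{proof}

For a Laurent series, let $\deg$ be minus its order at $s=0$, with $\deg0=-\infty$. For $v\in\C((s))^3$, put $v_\pm=v_1\pm\mathbf iv_2$ and
\begin{equation}\label{eq:h}
h(v)=\max\left\{\deg v_3,\ \deg v_++\tfrac14,\ \deg v_--\tfrac14\right\}.
\end{equation}
The finite entries in \eqref{eq:h} are pairwise different. Call $v$ \emph{small} if $h(v)\le0$. Call it \emph{positive} if $h(v)>0$ and the maximum is attained at the second entry, and \emph{negative} if $h(v)>0$ and it is attained at the third. Small vectors form a group. Adding a small vector, or changing the sign, preserves each of these types.

Fix a placement as in Lemma~\ref{l:pole} and a point $o\in Z$. Let $Z_o$ be the set of $x\in Z$ with $x-o$ small. For an edge $xy$ of $K(Z)$ with $x\in Z_o$ and $y-x$ positive, put $c_o(x,y)=1$ and $c_o(y,x)=-1$. On all other edges, put $c_o=0$.

\begin{lemma}\label{l:cocycle}
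The cochain $c_o$ is a cocycle. On a triangulated closed oriented surface mapped simplicially to $K(Z)$, the cocycles that correspond to different sets $Z_o$ are Poincar\'e dual to pairwise disjoint systems of curves.
\end{lemma}

\begin{proof}
Let $v$ be the vector of an edge that leaves $Z_o$. It is not small, and $v\cdot v=v_3^2+v_+v_-$ is constant. If the maximum in \eqref{eq:h} were attained at the first entry, then $v\cdot v$ would have degree $2h(v)>0$. So $v$ is positive or negative.

A triangle contains either no edge leaving $Z_o$ or exactly two. We claim that these two have the same type. If they share the end outside $Z_o$, their vectors differ by a small vector. If they share the end in $Z_o$, their vectors $v,w$ have constant scalar product. But if $v$ were positive and $w$ negative, then in
\[
2\,v\cdot w=2v_3w_3+v_+w_-+v_-w_+
\]
the middle term would have degree $h(v)+h(w)>0$, strictly greater than the degrees of the others. This proves the claim, and so $c_o$ is a cocycle.

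On a surface, take a thin regular neighborhood of the full subcomplex spanned by the vertices mapped to $Z_o$. By the claim, each of its boundary curves crosses edges of only one type. The curves that cross positive edges are dual to $c_o$. Different sets $Z_o$ are disjoint, so these neighborhoods can be taken disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $n$ be the prescribed first Betti number; there is nothing to prove for $n=0$. Put $w=(1,0,0)$ and $e=(\cos\theta,\sin\theta,0)$. For $j=1,\dots,n$, consider the parallelogram $Q_j$ with vertices
\[
3jw,\qquad o_j=3jw+je,\qquad o_j+w,\qquad 3jw+w.
\]
Let $\theta$ vary, starting from $\pi/2$. Over the three moving sides of $Q_j$, erect vertical rectangles of height $1$. They form a band whose two end segments stay fixed. Attach the $n$ bands along these segments to a fixed embedded polyhedral disc. The cyclic order and the directions of the $2n$ segments on the boundary of the disc can be prescribed arbitrarily. We can therefore obtain an embedded surface $D$ of any given orientable type with $b_1(D)=n$.

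Suppose that this flexion extends to a closed orientable surface $P$. Let $Z$ be the vertex set of a triangulation of $P$ that includes the vertices of $D$. The loop in $D$ that runs along the $j$-th band and returns through the disc is homotopic to $Q_j$ in $K(Z)$.

Apply Lemma~\ref{l:pole} to $F=\cos\theta-\mathbf i\sin\theta$. Then $e$ is negative and $w$ is positive. Every vector $\lambda e+\nu w$ with real $\lambda\ne0$ and real $\nu$ is negative. Hence $o_i$ is the only vertex of the parallelograms that lies in $Z_{o_i}$, and
\[
c_{o_i}(Q_i)=1,\qquad c_{o_i}(Q_j)=0\quad\text{for } j\ne i.
\]
So the classes $c_{o_1},\dots,c_{o_n}$ are linearly independent in $H^1(P;\R)$. By Lemma~\ref{l:cocycle}, their pairwise cup products vanish. An isotropic subspace of $H^1(P;\R)$ has dimension at most the genus of $P$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sum}]
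We start from a known flexible torus, the closed eggbox net; see \cite{Naw} for flexible translational nets in general. Put
\[
u^\pm=(\cos\varphi,\pm\sin\varphi,0),\qquad w^\pm=(\cos\psi,0,\pm\sin\psi),\qquad \cos\varphi\cos\psi=\tfrac13,
\]
and let $\varphi$ vary monotonically, starting from $\pi/3$. Consider the closed polygons
\[
A=(0,\ u^+,\ u^++u^-,\ u^-),\qquad B=(0,\ w^+,\ w^++w^-,\ w^-).
\]
The sums of a vertex of $A$ and a vertex of $B$ are $16$ distinct points. They are the vertices of a self-intersecting torus made of $16$ rhombi. The rhombi move rigidly, because each $u^\pm$ has scalar product $\frac13$ with each $w^\pm$.

For $i=1,\dots,g$, translate this torus by $o_i=10i(u^++w^+)$. In each copy, take the face at $o_i$ spanned by $u^+$ and $w^+$. These $g$ faces have the same motion, so we can join them into one plate by connected sums. We obtain a frame in general position on a closed surface of genus $g$. The loops $A_i=o_i+A$ and $B_i=o_i+B$ form a basis of its first homology.

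Embed this surface in any way, move the vertices to their positions by an isotopy, and apply Lemma~\ref{l:straight} with $U=\R^3$. As in Step~4 above, the result is a flexor $P$ of genus $g$.

Suppose that $P$ is the sum of surfaces $P_1,\dots,P_m$. Let $Z$ be the set of moving vertices of all these surfaces. The loops $A_i,B_i$ are homotopic in $K(Z)$ to the corresponding loops in $P$. Indeed, each subdivision or suspension replaces an edge $uv$ of such a loop by a path $u,a,v$, where $\{u,a,v\}$ is a simplex of $K(Z)$.

Apply Lemma~\ref{l:pole} to $F=\cos\varphi+\mathbf i\sin\varphi$. Then $u^+$ is positive, $u^-$ is negative, and $\lambda u^++\nu u^-$ with real $\lambda,\nu$ is small only if $\lambda=\nu=0$. Since $\cos\psi$ vanishes at $s=0$, both $w^\pm$ are small. Hence $c_{o_i}$ equals $1$ on $A_i$ and $0$ on the other $2g-1$ basic loops. Exchanging $\varphi$ with $\psi$ and the second coordinate with the third gives similar cocycles for the loops $B_i$.

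Therefore the restriction $H^1(K(Z);\R)\to H^1(P;\R)$ is surjective, and the bilinear form
\[
(c,c')\mapsto\langle c\smile c',[P]\rangle
\]
on $H^1(K(Z);\R)$ has rank $2g$. By Definition~\ref{def:sum}, we have $[P]=\sum_k[P_k]$ in $H_2(K(Z))$. So this form is the sum of the analogous forms of the surfaces $P_k$. The rank of each of those is at most twice the genus of $P_k$, and the theorem follows.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The quasi-symmetric net of \cite[Example~4.1]{QS} has flat angles $105^\circ,15^\circ,120^\circ,90^\circ$ at one vertex of the base. At every position without self-intersections, Corollary~\ref{cor} makes it part of a flexor homeomorphic to the sphere. The same applies to the large nets of \cite{GQS}.
\end{example}

For Kokotsakis polyhedra, the absence of self-intersections is a mild restriction. \emph{Switching a boundary strip} \cite[\S2.5]{Izm} reverses the two edges of a side face that issue from the base. This operation and the shortening of these edges preserve the flexions. The classification in \cite{Izm} is stated up to switching.

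\begin{proposition}
Let a flexible Kokotsakis polyhedron have a convex base with any number of sides. Suppose that no three edges at a vertex of the base are coplanar. After switching some boundary strips and shortening the edges that issue from the base, the polyhedron is part of a flexor homeomorphic to the sphere.
\end{proposition}

\begin{proof}
Orient the boundary of the base. At a vertex, let $e_1,\dots,e_4$ be the edge vectors in cyclic order, with $e_1$ and $e_2$ along the incoming and the outgoing side of the base. They satisfy a relation $\sum\lambda_ie_i=0$, unique up to a factor, with all $\lambda_i\ne0$. Two opposite face angles meet outside the vertex only if the signs of the $\lambda_i$ are $\pm(+,+,-,-)$ or $\pm(+,-,-,+)$. In both cases $\lambda_1\lambda_3<0$.

Switching the strip on the outgoing side changes the sign of $\lambda_3$. Switching the strip on the incoming side changes only the sign of $\lambda_4$. So we can achieve $\lambda_1\lambda_3>0$ at all vertices simultaneously. A narrow neighborhood of the base is then embedded, and Corollary~\ref{cor} applies.
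\end{proof}

\begin{example}
Consider a tube of four rectangles whose cross-section is a shearing parallelogram. By Theorem~\ref{th:close}, it is part of a flexor homeomorphic to the torus. However, neither of its ends can be capped by a polyhedral surface that follows the shearing, whatever the topology and the self-intersections of the cap. Indeed, as in the proof of Theorem~\ref{th:sharp}, a cocycle on the cap would take the value $1$ on its boundary, which is impossible even modulo~$2$.
\end{example}

\section{Discussion}\label{sec:disc}

By Theorem~\ref{th:close}, the conservation laws for closed surfaces put no restriction on the small flexions of a disc inside a flexor. In particular, every class of embedded flexible nets occurs in flexors. For design, the theorem turns a mechanism of zero thickness into an arbitrarily thin solid with a sealed flexible boundary, one side of which is the original surface.

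The theorem has three limitations. First, it concerns small flexions only. We do not know whether a whole compact path of embedded placements of $D$ always extends to a single closed embedded surface. Second, $P$ may have further flexions, including some that leave $D$ fixed. Third, the construction uses many faces, and we give no bound on their number or on the range of motion.

Theorem~\ref{th:sum} shows that Bricard octahedra do not generate all flexors. Its proof gives no information about spheres. We do not know whether every flexible sphere is a sum of Bricard octahedra and rigid tetrahedra.

\section{Conclusion}\label{sec:concl}

Every embedded orientable polyhedral surface with boundary can be closed without self-intersections and without losing any of its small flexions. A disc closes to a sphere, and for every other topological type the least genus that always suffices is the first Betti number. The invariant behind this lower bound also detects flexors that cannot be assembled from flexible spheres.

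\end{document}
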